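\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16cm,textheight=23.25cm,centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x'}
\newcommand{\Glog}{\overline{\mathcal G}_{\log}}
\newcommand{\HCG}{\overline{\mathcal H}_{\rm CG}}
\newcommand{\Ho}{{\rm H}_{y_0}}
\newcommand{\Ko}{{\rm K}_{y_0}}
\newcommand{\ao}{{\rm a}_{y_0}}
\newcommand{\am}{{\rm a}_{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Kirchhoff--Love shells with the Ciarlet--Geymonat energy:\\ a short proof of the existence of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghiba, Giang and Ureche have derived three nonlinear shell models from the Ciarlet--Geymonat energy and have shown that each of them has a minimizer. We give a short, self-contained proof which covers the three models at once. Each energy density is written as a nonnegative quadratic form plus logarithmic barriers in the area elements of finitely many parallel surfaces. Positivity of the quadratic form follows by completing squares, and one identity for parallel surfaces identifies all the weak limits, including that of the normal. No earlier existence theorem for shells or for three-dimensional bodies is used. The hypotheses are the original ones, except that for Model~III the critical thickness is now allowed as well.
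\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Our purpose is to give a short proof of the existence of minimizers for the nonlinear shell models of Ghiba, Giang and Ureche \cite{GGU}. Their parent three-dimensional energy is that of Ciarlet and Geymonat \cite{CG},
\begin{equation}\label{CG}
W_{\rm CG}(F)=\frac\mu2\big(|F|^2-3\big)+\HCG(\det F),\qquad
\HCG(z)=\frac\lambda4(z^2-1)+\frac{\lambda+2\mu}{2}\,\Glog(z),
\end{equation}
where $\lambda,\mu>0$, $\Glog(z)=-\log z$ for $z>0$, and $\Glog(z)=+\infty$ for $z\le0$. The undeformed shell consists of the points $y_0+x_3n_{y_0}$, $|x_3|<h/2$, where $y_0$ parametrizes the midsurface and $n_{y_0}$ is its unit normal. Under the Kirchhoff--Love ansatz these points move to $m+x_3n_m$, so that the deformed midsurface $m$ is the only unknown.

The models differ in how the integral over $x_3$ is approximated. Model~I expands the contribution of $|F|^2$ through order $h^5$ and applies Boole's rule to the volumetric part. Model~II stops at order $h^3$ and applies Simpson's rule. Model~III is a variant of Model~I in which the contribution of $(\det F)^2$ is expanded too. The main result of \cite[Section~3.3]{GGU} is that Models~I and~II have minimizers whenever the reference parametrization is nondegenerate across the thickness, and that Model~III has one if, in addition, $h$ is smaller than an explicit number $h_0^{(3)}$.

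Results of this kind descend from Ball's theory of polyconvexity \cite{Ball}. Ciarlet, Gogu and Mardare \cite{CGM} and Healey and Nair \cite{HN} developed it for surfaces carrying an independent director. Existence theorems for models related to Koiter's were obtained by Ciarlet and Mardare \cite{CM}, Mardare \cite{Mardare} and Giang \cite{Giang}. Apart from \cite{GGU}, the work closest to ours is that of Anicic \cite{Anicic}, who treated energies convex in $\nabla m$, $\nabla n_m$, the area element and the area-weighted mean and Gaussian curvatures.

The proof in \cite{GGU}, the only one we know of, adapts Anicic's theorem and then verifies its hypotheses. The first part identifies six weak limits besides that of the normal, and excludes degeneracy by a separate blow-up argument. The second part involves the minimization of a quartic polynomial in two variables, the principal minors of a $3\times3$ Hessian, and coercivity and barrier estimates for each model. We replace these steps by the following observations.
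\begin{itemize}
\item In the variables $\nabla m$ and $\nabla n_m+\nabla m\,{\rm L}_{y_0}$, where ${\rm L}_{y_0}$ is the reference Weingarten map, the seven terms of order $h^5$ in the shell energy collapse to a multiple of one square in each principal direction. Young's inequality then gives convexity and coercivity for all three models together.
\item If the normal and the area elements of the parallel surfaces are regarded as independent unknowns, the energy is convex on a Hilbert space. We use lower semicontinuity \emph{before} identifying any limit. The limiting area elements are then already known to be positive, and a single vector identity identifies them together with the normal.
\item Coercivity is needed only on admissible deformations, whose curvatures are bounded. The volumetric energy therefore has to control only the area element of the midsurface. This takes one line, and it works for $h=h_0^{(3)}$ too.
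\end{itemize}
Several ingredients are borrowed. The models, the threshold $h_0^{(3)}$ and the use of principal directions come from \cite{GGU}. The admissible class, the area-weighted variables and the description of the curvature constraint by inequalities linear in these variables are due to Anicic \cite{Anicic}. The classical formula \eqref{parallel} below combines the three identities used in her proof. The normal is treated as a constrained independent field in \cite{HN}. The weak continuity of Jacobians goes back to Morrey and Reshetnyak, see \cite{Ball}, and we include its proof.

\section{The two-dimensional variational problems}

\subsection{Geometry of the midsurfaces and admissible deformations}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, with generic point $x'$, and let $\gamma_{y_0}$ be a nonempty relatively open subset of $\partial\omega$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm of vectors and matrices. We call $m\in{\rm W}^{1,2}(\omega;\R^3)$ \emph{regular} if
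\[
\am:=|\partial_1m\times\partial_2m|>0\ \text{ a.e.}\qquad\text{and}\qquad
n_m:=\frac{\partial_1m\times\partial_2m}{\am}\in{\rm W}^{1,2}(\omega;\R^3).
\]
For such a map, the fundamental forms and the Weingarten map are
\[
{\rm I}_m=(\nabla m)^T\nabla m,\quad
{\rm II}_m=-(\nabla m)^T\nabla n_m,\quad
{\rm III}_m=(\nabla n_m)^T\nabla n_m,\quad
{\rm L}_m={\rm I}_m^{-1}{\rm II}_m .
\]
The eigenvalues $\kappa_{1,m},\kappa_{2,m}$ of ${\rm L}_m$ are real, by Lemma~\ref{lem-geo} below. We put ${\rm H}_m=\frac12\tr{\rm L}_m$ and ${\rm K}_m=\det{\rm L}_m$.

The reference midsurface is a map $y_0\in C^2(\overline\omega;\R^3)$ with $\ao>0$ on $\overline\omega$. With $h>0$ the thickness and $\eps:=h/2$, we assume throughout that
\begin{equation}\label{thick}
\eps\,\max_{\overline\omega}\,\max\{|\kappa_{1,y_0}|,|\kappa_{2,y_0}|\}<1 .
\end{equation}
The admissible class, with boundary values understood as traces, is
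\[
V^h:=\Big\{m\text{ regular}\ \Big|\ \am\in{\rm L}^2(\omega),\quad
\eps\max_{i}|\kappa_{i,m}|<1\text{ a.e.},\quad
m=y_0\text{ and }n_m=n_{y_0}\text{ on }\gamma_{y_0}\Big\}.
\]

Let $\mathbb P_2\cong\R^3$ be the space of polynomials $D(s)=p_0-2p_1s+p_2s^2$. To a regular $m$ we associate the field $D_m:\omega\to\mathbb P_2$ given by
\begin{equation}\label{Dm}
D_m(s):=\am(1-s\eps\kappa_{1,m})(1-s\eps\kappa_{2,m}),\qquad\text{i.e.,}\qquad
(p_0,p_1,p_2)=\am\,(1,\eps{\rm H}_m,\eps^2{\rm K}_m).
\end{equation}
In the notation of \cite{GGU}, $D_m(s)=\am\mathcal A_m(s/2)$. By \eqref{thick}, we have $y_0\in V^h$, and $D_{y_0}(s)$ is continuous and positive on $\overline\omega$ for each $s\in[-1,1]$.

\subsection{The three models}

We recall the energies of \cite[Section~2.3]{GGU}, sorted by powers of $h$. For $M\in\R^{2\times2}$ let
\[
\mathcal F_0(M)=\langle M,{\rm I}_{y_0}^{-1}\rangle,\quad
\mathcal F_1(M)=\langle M,{\rm L}_{y_0}{\rm I}_{y_0}^{-1}+{\rm I}_{y_0}^{-1}{\rm L}_{y_0}^T\rangle,\quad
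\mathcal F_2(M)=\langle M,{\rm L}_{y_0}{\rm I}_{y_0}^{-1}{\rm L}_{y_0}^T\rangle .
\]
For $E,G\in\R^{3\times2}$ write ${\rm I}=E^TE$, ${\rm II}=-E^TG$, ${\rm III}=G^TG$, and define the quadratic forms
\begin{equation}\label{Wdelta}
\mathcal W_\delta(E,G):=h\,\mathcal F_0({\rm I})+\frac{h^3}{12}\,T_3+\delta\,\frac{h^5}{80}\,T_5,\qquad\delta\in\{0,1\},
\end{equation}
where
\begin{align*}
T_3&:=\big[\mathcal F_2-\Ko\mathcal F_0\big]({\rm I})
+\big[4\Ho\mathcal F_0-2\mathcal F_1\big]({\rm II})+\mathcal F_0({\rm III}),\\
T_5&:=\big[\Ko^2\mathcal F_0-2\Ho\Ko\mathcal F_1+(4\Ho^2-\Ko)\mathcal F_2\big]({\rm I})\\
&\qquad+\big[2\Ko\mathcal F_1-4\Ho\mathcal F_2\big]({\rm II})
+\big[\mathcal F_2-\Ko\mathcal F_0\big]({\rm III}).
\end{align*}
With $\nu:=h+\frac{h^3}{12}\Ko$, the shell energies are
\[
W^{(1)}_{\rm shell}=\frac\mu2\,\mathcal W_1(\nabla m,\nabla n_m)-\mu\nu,\qquad
W^{(2)}_{\rm shell}=\frac\mu2\,\mathcal W_0(\nabla m,\nabla n_m)-\mu\nu .
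\]
The nodes and weights of Simpson's rule and of Boole's rule are
\[
N_S=\{-1,0,1\},\quad w^S=\tfrac16(1,4,1),\qquad
N_B=\{-1,-\tfrac12,0,\tfrac12,1\},\quad w^B=\tfrac1{90}(7,32,12,32,7).
\]
With $\Delta{\rm H}_m={\rm H}_m-\Ho$ and $\Delta{\rm K}_m={\rm K}_m-\Ko$, the volumetric energies are
\begin{align*}
W^R_{\rm vol}&=h\sum_{s\in N_R}w^R_s\,\frac{D_{y_0}(s)}{\ao}\,\HCG\Big(\frac{D_m(s)}{D_{y_0}(s)}\Big),\qquad R\in\{S,B\},\\
W^B_{\log}&=\frac{\lambda+2\mu}{2}\,h\sum_{s\in N_B}w^B_s\,\frac{D_{y_0}(s)}{\ao}\,\Glog\Big(\frac{D_m(s)}{D_{y_0}(s)}\Big),\\
W^T_{\rm vol}&=\frac\lambda4\,\frac{\am^2}{\ao^2}\Big[h+\frac{h^3}{12}\big(\Ko+4(\Delta{\rm H}_m)^2+2\Delta{\rm K}_m\big)\\
&\hspace{6em}+\frac{h^5}{80}\big((\Delta{\rm K}_m-4\Ho\Delta{\rm H}_m)^2-4\Ko(\Delta{\rm H}_m)^2\big)\Big]-\frac\lambda4\,\nu .
\end{align*}
The loads are described by a continuous affine functional $\mathcal L$ on ${\rm W}^{1,2}(\omega;\R^3)^2$. Models~I, II and~III ask for a minimizer in $V^h$ of, respectively,
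\begin{align}
\mathcal J_1(m)&=\int_\omega\big[W^{(1)}_{\rm shell}+W^B_{\rm vol}\big]\,\ao\dx-\mathcal L(m,n_m),\notag\\
\mathcal J_2(m)&=\int_\omega\big[W^{(2)}_{\rm shell}+W^S_{\rm vol}\big]\,\ao\dx-\mathcal L(m,n_m),\label{models}\\
\mathcal J_3(m)&=\int_\omega\big[W^{(1)}_{\rm shell}+W^B_{\log}+W^T_{\rm vol}\big]\,\ao\dx-\mathcal L(m,n_m).\notag
\end{align}

The threshold of \cite{GGU} for Model~III is $h_0^{(3)}=\inf_{\overline\omega}\sqrt{\tau_*}$, where $\tau_*(x')$ is the positive root of
$9\Ko^2\tau^2+12(20\Ho^2-\Ko)\tau-320$, and $\tau_*=+\infty$ where $\Ho=\Ko=0$. This polynomial is nondecreasing for $\tau\ge0$, because $\Ho^2\ge\Ko$. Evaluating it at $\tau=h^2=4\eps^2$ and dividing by $16$, we see that $h\le h_0^{(3)}$ means
\begin{equation}\label{threshold}
60\,\eta^2\le(4+3\varrho)(5-3\varrho)\quad\text{on }\overline\omega,\qquad\text{where}\quad
\eta:=\eps\Ho,\quad\varrho:=\eps^2\Ko .
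\end{equation}

\section{The existence of minimizers}

\subsection{An existence theorem for quadratic energies with logarithmic barriers}

All the geometry that we need is contained in one lemma.

\begin{lemma}\label{lem-geo}
\begin{itemize}
\item[]
\item[(i)] If $u_k\rightharpoonup u$ in ${\rm W}^{1,2}(\omega;\R^3)$, then $\partial_1u_k\times\partial_2u_k\to\partial_1u\times\partial_2u$ in the sense of distributions.
\item[(ii)] If $m$ is regular, then $\kappa_{1,m}$ and $\kappa_{2,m}$ are real a.e., and for every $s\in\R$
\begin{equation}\label{parallel}
\partial_1(m+s\eps n_m)\times\partial_2(m+s\eps n_m)=D_m(s)\,n_m\qquad\text{a.e. in }\omega .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $f,g\in{\rm W}^{1,2}(\omega)$ and $\phi\in C_c^\infty(\omega)$ we have
\begin{equation}\label{jac}
\int_\omega(\partial_1f\,\partial_2g-\partial_2f\,\partial_1g)\,\phi\dx
=\int_\omega f\,(\partial_1g\,\partial_2\phi-\partial_2g\,\partial_1\phi)\dx ,
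\end{equation}
by integration by parts if $g$ is smooth, and by density in general. Take for $f,g$ two components of $u_k$. The right-hand side passes to the limit, since $u_k\to u$ in ${\rm L}^2$ by Rellich's theorem. This proves~(i).

Next take for $f,g$ corresponding components of $n_m$ and $m$, and sum over the three components. The right-hand side vanishes, since $\langle n_m,\partial_im\rangle=0$. Hence ${\rm II}_m$ is symmetric, and ${\rm L}_m$ has real eigenvalues because it is self-adjoint for the scalar product defined by ${\rm I}_m$. Finally, $|n_m|=1$ implies that the columns of $\nabla n_m$ are orthogonal to $n_m$. They thus lie in the range of $\nabla m$, which gives $\nabla n_m=-\nabla m\,{\rm L}_m$. Therefore $\nabla(m+s\eps n_m)=\nabla m\,({\rm Id}-s\eps{\rm L}_m)$, and the cross product of the columns of this matrix is $\det({\rm Id}-s\eps{\rm L}_m)\,\am n_m=D_m(s)\,n_m$.
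\end{proof}

\begin{theorem}\label{thm-general}
Assume \eqref{thick}. On the Hilbert space $\mathcal X:={\rm W}^{1,2}(\omega;\R^3)^2\times{\rm L}^2(\omega;\mathbb P_2)$ consider
\[
\Phi(m,n,D):=\int_\omega\Big[\mathcal Q(x';\nabla m,\nabla n,D)+\sum_{s\in N}b_s(x')\,\Glog\big(D(s)\big)\Big]\dx-\mathcal L(m,n),
\]
where $N\subset[-1,1]$ is a finite set containing $-1$, $0$ and $1$, the functions $b_s\in C(\overline\omega)$ are positive, and $\mathcal Q(x';\cdot)$ is a quadratic form on $(\R^{3\times2})^2\times\mathbb P_2$ with coefficients in $C(\overline\omega)$. Suppose that the following hold.
\begin{enumerate}
\item \textbf{Convexity:} $\mathcal Q(x';\cdot)\ge0$ for every $x'\in\overline\omega$.
\item \textbf{Coercivity on $V^h$:} there is $c>0$ such that, for every $m\in V^h$,
\[
\mathcal Q(x';\nabla m,\nabla n_m,D_m)\ge c\,\big(|\nabla m|^2+|\nabla n_m|^2+\am^2\big)\qquad\text{a.e. in }\omega .
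\]
\end{enumerate}
Then $\mathcal J(m):=\Phi(m,n_m,D_m)$ attains a finite minimum on $V^h$.
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} For $m\in V^h$, \eqref{Dm} gives $|p_0|,|p_1|,|p_2|\le\am$. We combine this with the coercivity assumption, the bound $\Glog(z)\ge-z$, and Poincar\'e's inequality for $m-y_0$ and $n_m-n_{y_0}$. For some constants $c',C>0$ we obtain
\[
\mathcal J(m)\ge c'\,\|(m,n_m,D_m)\|_{\mathcal X}^2-C\big(1+\|(m,n_m,D_m)\|_{\mathcal X}\big)\qquad\text{for all }m\in V^h .
\]
Since $\mathcal J(y_0)<\infty$, the infimum is finite, and there is a minimizing sequence with
\[
(m_k,n_{m_k},D_{m_k})\rightharpoonup(m,n,D)\quad\text{in }\mathcal X .
\]
By Rellich's theorem $n_{m_k}\to n$ in ${\rm L}^2$, so $|n|=1$ a.e. By weak continuity of the trace, $m=y_0$ and $n=n_{y_0}$ on $\gamma_{y_0}$.

\emph{Step 2: lower semicontinuity.} The functional $\Phi:\mathcal X\to\R\cup\{+\infty\}$ is convex. It differs by a continuous functional from $\sum_s\int_\omega b_s\,[\Glog(D(s))+D(s)]\dx$. As $z\mapsto\Glog(z)+z$ is nonnegative and lower semicontinuous, Fatou's lemma shows that $\Phi$ is strongly lower semicontinuous. Its sublevel sets are thus closed and convex, hence weakly closed, and
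\begin{equation}\label{lsc}
\Phi(m,n,D)\le\inf_{V^h}\mathcal J<\infty .
\end{equation}
In particular, $D(-1)$, $D(0)$ and $D(1)$ are positive a.e.

\emph{Step 3: identification of the limit.} Write \eqref{parallel} for $m_k$ and let $k\to\infty$. On the left we use Lemma~\ref{lem-geo}(i). On the right, one factor converges weakly and the other strongly in ${\rm L}^2$. Hence
\begin{equation}\label{parallel-limit}
\partial_1(m+s\eps n)\times\partial_2(m+s\eps n)=D(s)\,n\qquad\text{a.e., for }s=-1,0,1 .
\end{equation}
Since $D(0)>0$ and $|n|=1$, the case $s=0$ gives $\am=D(0)\in{\rm L}^2(\omega)$ and $n_m=n$. So $m$ is regular. Comparing \eqref{parallel-limit} with \eqref{parallel}, we see that the polynomials $D$ and $D_m$ agree at three points. Thus $D=D_m$.

\emph{Step 4: the curvature bound.} The coefficients of each $D_{m_k}$ satisfy $p_2\le p_0$ a.e., and this linear inequality passes to the weak limit $D_m$. Together with $D_m(\pm1)>0$, it shows that the real numbers $\alpha=\eps\kappa_{1,m}$ and $\beta=\eps\kappa_{2,m}$ satisfy, a.e.,
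\[
(1-\alpha)(1-\beta)>0,\qquad(1+\alpha)(1+\beta)>0,\qquad\alpha\beta\le1 .
\]
The first two inequalities place $\alpha$ and $\beta$ in the same component of $\R\setminus\{-1,1\}$, and the third rules out the unbounded components. Hence $m\in V^h$, and $\mathcal J(m)=\Phi(m,n,D)\le\inf_{V^h}\mathcal J$ by \eqref{lsc}.
\end{proof}

\subsection{The positivity of the quadratic terms}

To apply Theorem~\ref{thm-general} we need two pointwise inequalities. The first concerns both shell energies.

\begin{lemma}\label{lem-shell}
Assume \eqref{thick}. There is $c>0$ such that $\mathcal W_\delta(E,G)\ge c\,(|E|^2+|G|^2)$ for all $x'\in\overline\omega$, all $E,G\in\R^{3\times2}$ and $\delta\in\{0,1\}$.
\end{lemma}

\begin{proof}
Fix $x'$ and write $\kappa_i=\kappa_{i,y_0}$. Choose $v_1,v_2\in\R^2$ with ${\rm L}_{y_0}v_i=\kappa_iv_i$, orthonormal for the scalar product defined by ${\rm I}_{y_0}$. Then ${\rm I}_{y_0}^{-1}=\sum_iv_i\otimes v_i$, so that
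\[
(\mathcal F_0,\mathcal F_1,\mathcal F_2)(M)=\sum_{i=1}^2\,(1,2\kappa_i,\kappa_i^2)\,\langle Mv_i,v_i\rangle .
\]
Fix $i$, let $j$ be the other index, and put $e=Ev_i$ and $g=Gv_i$. For $M={\rm I},{\rm II},{\rm III}$ the number $\langle Mv_i,v_i\rangle$ equals $|e|^2$, $-\langle e,g\rangle$, $|g|^2$, respectively. Since $2\Ho=\kappa_i+\kappa_j$ and $\Ko=\kappa_i\kappa_j$, the index $i$ contributes
\begin{align*}
\text{to }T_3:\quad&\kappa_i(\kappa_i-\kappa_j)|e|^2+2(\kappa_i-\kappa_j)\langle e,g\rangle+|g|^2
=\kappa_i\kappa_j|e|^2-2\kappa_j\langle e,g+\kappa_ie\rangle+|g+\kappa_ie|^2,\\
\text{to }T_5:\quad&(\kappa_i-\kappa_j)\big(\kappa_i^3|e|^2+2\kappa_i^2\langle e,g\rangle+\kappa_i|g|^2\big)
=\kappa_i(\kappa_i-\kappa_j)\,|g+\kappa_ie|^2 .
\end{align*}
Set $d=\eps(g+\kappa_ie)$, $\alpha=\eps\kappa_i$ and $\beta=\eps\kappa_j$. By \eqref{Wdelta}, the contribution of $i$ to $\mathcal W_\delta/h$ is
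\[
q_i=\Big(1+\frac{\alpha\beta}3\Big)|e|^2-\frac23\,\beta\,\langle e,d\rangle+\Big(\frac13+\frac\delta5\,\alpha(\alpha-\beta)\Big)|d|^2 .
\]
Now $|\alpha|,|\beta|<1$ and $\alpha(\alpha-\beta)\ge-\beta^2/4\ge-1/4$. With $\frac23|e||d|\le\frac12|e|^2+\frac29|d|^2$ and $\eps^2|g|^2\le2|d|^2+2|e|^2$, we get
\[
q_i\ge\frac23|e|^2-\frac23|e||d|+\frac14|d|^2\ge\frac16|e|^2+\frac1{36}|d|^2\ge\frac1{72}\big(|e|^2+\eps^2|g|^2\big).
\]
Summing over $i$ gives $\mathcal W_\delta(E,G)\ge\frac h{72}\langle E^TE+\eps^2G^TG,{\rm I}_{y_0}^{-1}\rangle$, and ${\rm I}_{y_0}^{-1}$ is uniformly positive definite on $\overline\omega$.
\end{proof}

\begin{remark}
The choice of $d$ is suggested by the three-dimensional energy. There the direction $v_i$ contributes the integral over $x_3$ of $\frac{1-x_3\kappa_j}{1-x_3\kappa_i}\,|e+x_3g|^2$. If we write $e+x_3g=(1-x_3\kappa_i)e+x_3(g+\kappa_ie)$, all coefficients become polynomials of degree at most two in $x_3$, except that of $|g+\kappa_ie|^2$. Only this coefficient is affected by the truncation.
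\end{remark}

The second inequality is needed only for Model~III. Let $\eta,\varrho$ be as in \eqref{threshold}. For $D(s)=p_0-2p_1s+p_2s^2$ put $(r,X,Y):=\ao^{-1}(p_0,\ p_1-\eta p_0,\ p_2-\varrho p_0)$ and
\begin{equation}\label{Tform}
\mathcal T(D):=\Big(1+\frac\varrho3\Big)r^2+\frac23\,rY+\frac{4(5-3\varrho)}{15}\,X^2+\frac15\,(Y-4\eta X)^2 .
\end{equation}
This is a quadratic form on $\mathbb P_2$. For $D=D_m$ we have $(r,X,Y)=\frac{\am}{\ao}(1,\eps\Delta{\rm H}_m,\eps^2\Delta{\rm K}_m)$, so the definition of $W^T_{\rm vol}$ reads
\begin{equation}\label{WT}
W^T_{\rm vol}=\frac{\lambda h}4\,\mathcal T(D_m)-\frac\lambda4\,\nu .
\end{equation}

\begin{lemma}\label{lem-taylor}
Assume \eqref{thick}. Then $\mathcal T(D_m)\ge\frac{1-\varrho}3\,(\am/\ao)^2$ a.e. for every $m\in V^h$. If moreover $h\le h_0^{(3)}$, then $\mathcal T\ge0$ on $\mathbb P_2$ for every $x'\in\overline\omega$.
\end{lemma}

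\begin{proof}
Since $|\varrho|<1$, the last two terms of \eqref{Tform} are nonnegative. For $m\in V^h$ we have $rY=(\eps^2{\rm K}_m-\varrho)r^2\ge-(1+\varrho)r^2$, which gives the first claim. For the second, complete the square:
\[
\mathcal T(D)=\frac15\Big(Y-4\eta X+\frac53\,r\Big)^2
+\Big[\frac{4+3\varrho}9\,r^2+\frac83\,\eta\,rX+\frac{4(5-3\varrho)}{15}\,X^2\Big].
\]
The binary form in brackets has positive diagonal coefficients. Its determinant is $\frac4{135}[(4+3\varrho)(5-3\varrho)-60\eta^2]$, which is nonnegative by \eqref{threshold}.
\end{proof}

\subsection{The existence result for Models I--III}

We can now prove the existence theorems of \cite[Section~3.3]{GGU}.

\begin{theorem}\label{thm-main}
Let $\omega$, $\gamma_{y_0}$, $y_0$ and $\mathcal L$ be as in Section~2, let $\lambda,\mu>0$, and let $h>0$ satisfy \eqref{thick}. Then each of the functionals $\mathcal J_1$ and $\mathcal J_2$ in \eqref{models} has a minimizer in $V^h$. If in addition $h\le h_0^{(3)}$, so does $\mathcal J_3$.
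\end{theorem}

\begin{proof}
Let $(\delta,R)=(1,B)$ for Models~I and~III, and $(\delta,R)=(0,S)$ for Model~II. We use \eqref{CG}, \eqref{WT} and the identity $\Glog(z/z_0)=\Glog(z)+\log z_0$ for $z_0>0$. Up to a finite additive constant, each functional is then of the form considered in Theorem~\ref{thm-general}, with $N=N_R$, $b_s=\frac{\lambda+2\mu}2\,h\,w_s^R\,D_{y_0}(s)>0$ and
\[
\mathcal Q(x';E,G,D)=\frac\mu2\,\ao\,\mathcal W_\delta(E,G)+\frac{\lambda h}4\,\mathcal V(D),\qquad
\mathcal V(D)=
\begin{cases}
\displaystyle\sum_{s\in N_R}w_s^R\,\frac{D(s)^2}{D_{y_0}(s)}&\text{(Models I, II)},\\[4mm]
\ao\,\mathcal T(D)&\text{(Model III)}.
\end{cases}
\]
By Lemma~\ref{lem-shell}, it remains to check that $\mathcal V\ge0$ on $\mathbb P_2$ and that $\mathcal V(D_m)\ge c\,\am^2$ for $m\in V^h$, with a constant $c>0$. In Models~I and~II every summand is nonnegative, and for $D=D_m$ the summand with $s=0$ is $w_0^R\,\am^2/\ao$. In Model~III both properties follow from Lemma~\ref{lem-taylor}, since $\max_{\overline\omega}\varrho<1$.
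\end{proof}

\begin{remark}
The particular boundary values entered only in Step~1 of the proof of Theorem~\ref{thm-general}. They may be replaced by the traces of $\widetilde m$ and $n_{\widetilde m}$ for any regular $\widetilde m$, provided that the resulting admissible class contains a map of finite energy.
\end{remark}

\section{The flat reference configuration}

For $y_0(x_1,x_2)=(x_1,x_2,0)$ both principal curvatures vanish. Then \eqref{thick} and \eqref{threshold} hold for every $h>0$, and Theorem~\ref{thm-main} yields the plate theorems of \cite[Section~4]{GGU}.

\begin{theorem}
If $y_0(x_1,x_2)=(x_1,x_2,0)$, then $\mathcal J_1$, $\mathcal J_2$ and $\mathcal J_3$ have minimizers in $V^h$ for every $h>0$.
\end{theorem}

\section{Conclusions and further remarks}

The existence theory for the three models of \cite{GGU} reduces to the identities \eqref{parallel} and \eqref{jac} and to two completions of squares. The remaining tools are Rellich's theorem, Poincar\'e's inequality, Fatou's lemma and basic facts on weak convergence. Because coercivity is required only on $V^h$, the form $\mathcal T$ may be merely semidefinite. This is why the strict inequality $h<h_0^{(3)}$ of \cite{GGU} can be relaxed. For a spherical midsurface of curvature $\kappa$, for instance, Model~III is now covered for $h|\kappa|\le2/\sqrt3$.

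The argument relies on the barrier being an explicit convex term of the energy. We neither use nor reprove Anicic's theorem for general polyconvex densities, a version of which is the auxiliary result of \cite[Section~3.1]{GGU}. Like \cite{GGU}, we make no assertion about Model~III when $h>h_0^{(3)}$.

\end{document}
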